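\documentclass{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent\textit{Proof.}}{\hfill$\square$\par\medskip}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cN}{{\mathcal N}}

\title{Poissonian pair correlation of sequences $(\{a_n\alpha\})_{n\in\NN}$ with almost maximal additive energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Larcher and Stockinger proved that $(\{a_n\alpha\})_{n\in\NN}$ never has Poissonian pair correlations if the additive energy of $(a_n)_{n\le N}$ is of the maximal order $N^3$. We prove a near converse for arbitrary sequences of almost linear growth. If the sequence has density at least $1/K$, where $K=K(N)$ tends to infinity regularly but as slowly as we please, and if its energy is $O(N^3/(\log K)^{1+\varepsilon})$, then the pair correlations are Poissonian for a set of $\alpha$ of full Hausdorff dimension. This includes many sequences for which that set has measure zero.
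\end{abstract}

\section{Introduction and statement of main results}

\begin{defi}
For a sequence $(a_n)_{n\in\NN}$ of distinct positive integers put
$$
R_N(s,\alpha):=\frac1N\#\left\{1\le i\ne j\le N:\ \|(a_i-a_j)\alpha\|\le\frac sN\right\},
$$
where $\|x\|=\min_{m\in\ZZ}|x-m|$. The pair correlations of $(\{a_n\alpha\})_{n\in\NN}$ are called Poissonian if $R_N(s,\alpha)\to2s$ as $N\to\infty$ for all $s>0$. We write $\cP$ for the set of $\alpha\in[0,1]$ with this property.
\end{defi}

Rudnick and Sarnak \cite{RS} showed that $\cP$ has full measure for $a_n=n^d$, $d\ge2$. Aistleitner, Larcher and Lewko \cite{ALL} discovered that the size of $\cP$ is largely governed by the \emph{additive energy}
$$
E(A_N):=\#\{(a,b,c,d)\in A_N^4:\ a+b=c+d\},\qquad A_N:=\{a_1,\dots,a_N\},
$$
which lies between $N^2$ and $N^3$. They proved that any power saving over $N^3$ makes $\cP$ a set of full measure. Bloom and Walker weakened this hypothesis; see \cite{BM} for an explicit exponent.

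\begin{theo}[in \cite{BW}]
There is an absolute constant $C$ such that $\cP$ has full measure for every strictly increasing sequence with $E(A_N)=O(N^3/(\log N)^C)$.
\end{theo}

Some saving of this kind is needed: for the primes $E(A_N)\asymp N^3/\log N$, and Walker \cite{W} proved that $\cP$ is a null set. The metric theory near this borderline is studied in \cite{ALT,BCGW}. At the top of the range, Larcher and Stockinger improved a result of Bourgain from the appendix of \cite{ALL} as follows.

\begin{theo}[in \cite{LS}]
If $\limsup_{N\to\infty}E(A_N)/N^3>0$, then $\cP$ is \textbf{empty}.
\end{theo}

They also conjectured that $\cP$ is empty whenever it is a null set. Hauke-Treuer \cite{H} refuted this by means of sieve theory: for certain sequences of rough numbers, $\cP$ is null and yet contains all badly approximable numbers. For random sequences and fixed $\alpha$ see Borda \cite{B}.

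The question behind Theorem B and the conjecture is for which sequences $\cP$ is empty. Apart from special constructions, no sufficient condition for $\cP\ne\emptyset$ seems to be known in the range between Theorems A and B. We show that, for sequences of almost linear growth, the transition takes place right next to Theorem B.

\begin{defi}
A function $L:[2,\infty)\to[1,\infty)$ is \emph{admissible} if $L(x)$ is non-decreasing and tends to $\infty$, while $L(x)/\log x$ is non-increasing and tends to $0$.
\end{defi}

Admissible functions can grow arbitrarily slowly, as one sees by taking a slowly increasing concave function of $\log x$.

\begin{theorem}\label{main}
Let $L$ be admissible and let $\varepsilon>0$. If $(a_n)_{n\in\NN}$ is \textbf{any} sequence of distinct positive integers with
$$
a_N\le Ne^{O(L(N))}\qquad\text{and}\qquad E(A_N)=O\left(\frac{N^3}{L(N)^{1+\varepsilon}}\right),
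$$
then $\cP$ has \textbf{Hausdorff dimension one}.
\end{theorem}

By the Cauchy--Schwarz inequality, $N$ integers in $[1,KN]$ have energy between $N^3/(2K)$ and $N^3$. Of the possible saving $K$, Theorem~\ref{main} asks only for $(\log K)^{1+\varepsilon}$. No arithmetic structure and no equidistribution of the $a_n$ is assumed. The choice $L(x)=\max(1,\log\log x)$ gives:

\begin{coro}\label{c1}
If $a_N\le N(\log N)^{O(1)}$ and $E(A_N)=O(N^3/(\log\log N)^{1+\varepsilon})$ for large $N$, then $\cP$ has Hausdorff dimension one.
\end{coro}

By the standard upper bound sieve this applies, for example, to the primes, to the sums of two squares, and to all their subsets of positive lower relative density. The next corollary shows that the failure of the conjecture from \cite{LS} is a general phenomenon.

\begin{coro}\label{c2}
If a strictly increasing sequence satisfies the hypotheses of Theorem~\ref{main} and $\sum_n1/a_n=\infty$, then $\cP$ has measure zero and Hausdorff dimension one.
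\end{coro}

Moreover, no lower bound of smaller order than $N^3$ can replace the hypothesis of Theorem B.

\begin{coro}\label{c3}
For every function $g(N)\to\infty$ there is a strictly increasing sequence with $E(A_N)\ge N^3/g(N)$ for all large $N$ such that $\cP$ has Hausdorff dimension one.
\end{coro}

We expect that the exact converse of Theorem B holds.

\begin{conj}
The set $\cP$ is non-empty if and only if $E(A_N)=o(N^3)$.
\end{conj}

We do not prove this. Theorem~\ref{main} is restricted to $a_N\le N^{1+o(1)}$, and it ties the rate of decay of $E(A_N)/N^3$ to the logarithm of the density.\\

Since $\cP$ may be a null set, a variance bound on $[0,1]$ cannot prove Theorem~\ref{main}. We need such a bound on individual intervals whose length is close to $N^{-2}$, which is roughly the scale on which $R_N(s,\alpha)$ varies. We now describe these intervals.

Multiplying $L$ by a constant and decreasing $\varepsilon$, we may assume that $\varepsilon\le1$, that $L\ge L_0$ for a large absolute constant $L_0$, and that for all large $N$
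\begin{equation}\label{hyp}
\max A_N\le Ne^{L(N)},\qquad E(A_N)\le N^3L(N)^{-1-\varepsilon}.
\end{equation}
To a given $N$ we attach the parameters
$$
L:=L(N),\qquad K:=\lceil e^L\rceil,\qquad U:=K^{C_1},\qquad P:=U^{20},\qquad \Delta:=P^2/N^2,
$$
where $C_1$ is a large absolute integer constant. Note that $P=N^{o(1)}$. Write $e(x)=e^{2\pi ix}$, and let $\lambda$ be Lebesgue measure. On $\RR/\ZZ$ we consider the probability measure
$$
d\sigma(\theta):=\frac1N\Big|\sum_{n\le N}e(a_n\theta)\Big|^2d\theta
$$
and the measure
$$
\nu(B):=\sum_{0\le h,h'\le U}(\sigma\otimes\sigma)\{(\theta,\theta'):\ h\theta+h'\theta'\in B\},
$$
whose total mass is at most $4U^2$. For real $\beta$ let
$$
\cR(\beta):=\left\{\theta:\ \|\theta+k\beta\|\le\frac{U^3}N\ \text{ for some integer $k$ with }\ 0<|k|\le\frac{U^3N}{P^2}\right\}.
$$

\begin{defi}
A real number $\beta$ is \emph{$N$-regular} if it has the following two properties.
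\begin{itemize}
\item[(R1)] No integer $1\le v\le N/(KP)$ satisfies $\|v\beta\|\le P/(KN)$.
\item[(R2)] $\nu(\cR(\beta))\le1/U$.
\end{itemize}
\end{defi}

\begin{prop}\label{local}
Assume \eqref{hyp}. Let $N$ be large, let $1\le M\le L^{\varepsilon/100}$ and $1/M\le s\le M$. Then for \textbf{every} $N$-regular $\beta$
$$
\lambda\left\{\alpha:\ |\alpha-\beta|\le\Delta,\ \ |R_N(s,\alpha)-2s|>\frac1M\right\}\ll_\varepsilon\frac{M^4}{L^{1+\varepsilon/2}}\,\Delta .
$$
\end{prop}

Thus the behaviour of $R_N$ can be corrected by a block of only $O(L)$ binary digits of $\alpha$, and the proportion of bad choices of this block is $o(1/L)$. This allows us to use the local lemma argument of Peres and Schlag \cite{PS}; compare also Moshchevitin \cite{M}.

The main step in the proof of Proposition~\ref{local} is to show that the local second moment is almost the same at all regular points. For this we use Kloosterman's form of the circle method. Related exponential sums over integer matrices occur in the work of Str\"ombergsson and Vishe \cite{SV} on effective equidistribution. Two further ideas are borrowed. Discarding fractions with a large common divisor goes back to Schmidt \cite{S}. Bounding GCD sums by random multiplicative functions is due to Lewko and Radziwi{\l}{\l} \cite{LR}, and the combination with a sum-product estimate is due to Bloom and Walker \cite{BW}.

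\section{Proof of Proposition 1}

In this section implied constants may depend on $\varepsilon$. The letter $C$ stands for absolute constants which may change from line to line and \emph{do not depend on $C_1$}. On $\RR^d$ we use the maximum norm, and $\hat g(\eta)=\int g(x)e(-\eta\cdot x)\,dx$. A smooth function is called \emph{tame} if it is supported in $|x|\le K^C$ and all its derivatives of order at most $12$ are $O(K^C)$.

For $v\ge1$ let $w(v):=N^{-1}\#\{(a,a')\in A_N^2:a-a'=v\}$. Then $0\le w\le1$, we have $w(v)=0$ for $v>KN$, and
\begin{equation}\label{w}
\sum_{v\ge1}w(v)=\frac{N-1}2,\qquad \frac1N\sum_{v\ge1}w(v)^2\le L^{-1-\varepsilon},\qquad w(v)=\int e(\theta v)\,d\sigma(\theta).
\end{equation}

Choose smooth functions $f_-\le\mathbf 1_{[-s,s]}\le f_+$ with $|\int f_\pm-2s|\le1/(4M)$. We take them even, non-increasing on $[0,\infty)$, with values in $[0,1]$, supported in $[-2M,2M]$, and with $f_\pm^{(j)}\ll_jM^j$. Let $f$ be one of the two, and put
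$$
F(\alpha):=\sum_{v\ge1}\sum_{m\in\ZZ}w(v)f\big(N(v\alpha-m)\big),\qquad \mu:=\int_0^1F=\frac{N-1}{2N}\int f\le2M.
$$
If $|F(\alpha)-\mu|\le1/(4M)$ for both choices of $f$, then $|R_N(s,\alpha)-2s|\le1/M$.

Let $\rho$ be a tame function with $0\le\rho\le1$, supported in $[K^{-4},2K]$ and equal to $1$ on $[2K^{-4},K]$. Put $H:=\exp(2\log^2L)\le K$ and
$$
\phi_{v,m}(\alpha):=w(v)\rho(v/N)f\big(N(v\alpha-m)\big).
$$
We shall use the non-negative functions
\begin{align*}
F_d&:=\sum_{d\mid\gcd(v,m)}\phi_{v,m}, & Q_1&:=\sum_{\substack{h,h'\le H\\ \gcd(h,h')=1}}\ \sum_{v,m}\phi_{hv,hm}\,\phi_{h'v,h'm},\\
F^*&:=\sum_{\gcd(v,m)\le H}\phi_{v,m}, & Q_2&:=\sum_{v'm\ne vm'}\phi_{v,m}\,\phi_{v',m'} .
\end{align*}
Clearly $F^*\le F_1\le F$. Distinguishing whether or not two vectors $(v,m)$ and $(v',m')$ are proportional, we also see that
\begin{equation}\label{square}
(F^*)^2\le Q_1+Q_2 .
\end{equation}
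We begin with the averages over the whole unit interval.

\begin{lemma}\label{global}
We have
$$
\text{\rm(a)}\ \int_0^1(F-F^*)\ll\frac M{L^2},\qquad
\text{\rm(b)}\ \int_0^1Q_1\ll\frac M{L^{1+\varepsilon/2}},\qquad
\text{\rm(c)}\ \int_0^1Q_2\le\mu^2 .
$$
\end{lemma}

\begin{proof}
(a) Let $\pi(v)$ be the proportion of residues $m$ modulo $v$ with $\gcd(v,m)>H$. Then
$$
\int_0^1(F-F^*)\ll\frac M{K^4}+\frac MN\sum_vw(v)\pi(v).
$$
Put $Y=L^3$ and $\kappa=1/\log L$, and let $D$ be the largest divisor of $\gcd(v,m)$ composed of primes $p\le Y$. By the Chinese remainder theorem, the average of $D^\kappa$ over $m$ is at most
$$
\prod_{p\le Y}\Big(1+\sum_{j\ge1}\frac{p^{j\kappa}-p^{(j-1)\kappa}}{p^j}\Big)\le\exp\Big(O\Big(\kappa\sum_{p\le Y}\frac{\log p}p\Big)\Big)\ll1 .
$$
Since $H^{-\kappa}=L^{-2}$, it follows that
$$
\pi(v)\ll L^{-2}+g(v),\qquad\text{where}\quad g(v):=\sum_{p\mid v,\ p>Y}\frac1p .
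$$
Writing $e^{Yg(v)}$ as a sum over the squarefree divisors of $v$, we find
$$
\sum_{v\le KN}e^{Yg(v)}\le KN\prod_{p>Y}\Big(1+\frac{e^{Y/p}-1}p\Big)\ll KN .
$$
For $u\ge0$ we have $u\le2L+2Le^{u-2L}$. With $u=Yg(v)$, and using $w\le1$ and $\sum w\le N$, this gives $\sum_vw(v)g(v)\ll LN/Y=N/L^2$. This proves (a).

(b) For positive rational $r$ put $c(r):=N^{-1}\sum_{v=rv'}w(v)w(v')$. Then $\int_0^1Q_1\ll M\mathcal G$, where
$$
\mathcal G:=\sum_{\substack{h,h'\le H\\ \gcd(h,h')=1}}\frac{c(h/h')}{\max(h,h')} .
$$
The number $N^3c(r)$ counts the pairs of points of $A_N\times A_N$ which span a line of slope $r$. No line contains more than $N$ of these points. By the Szemer\'edi--Trotter theorem \cite{ST}, for $2\le k\le N$ the number of lines containing at least $k$ of them is $O(N^4/k^3+N^2/k)=O(N^4/k^3)$.

Let $\mathcal D$ be a finite set of slopes and $k_0=N|\mathcal D|^{-1/2}$. The lines with slope in $\mathcal D$ and at most $k_0$ points carry at most $|\mathcal D|N^2k_0$ pairs. The richer lines carry $O(N^4/k_0)$ pairs. Hence $\sum_{r\in\mathcal D}c(r)\ll|\mathcal D|^{1/2}$. So the $i$-th largest value of $c$ is $O(i^{-1/2})$, and
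\begin{equation}\label{st}
\sum_{r\in\mathcal D}c(r)^2\ll\log(2|\mathcal D|).
\end{equation}

Let $X$ be the completely multiplicative function on the positive rationals whose values at the primes are independent and uniformly distributed on the unit circle. Put
$$
W=N^{-1/2}\sum_vw(v)X(v),\qquad Z=\sum_{h\le H}X(h).
$$
Then $|W|^2=\sum_rc(r)X(r)$. For a fixed integer $b\ge2$, H\"older's inequality gives
$$
\frac H2\,\mathcal G\le\sum_{h,h'\le H}c(h/h')=\EE|W|^2|Z|^2\le c(1)^{1-1/b}\big(\EE|W|^2|Z|^{2b}\big)^{1/b}.
$$
Now $|Z|^{2b}$ is a linear combination of at most $H^{2b}$ of the orthonormal variables $X(r)$. With $d_{2b}$ the $2b$-fold divisor function,
$$
\EE|Z|^{4b}\le\sum_{n\le H^{2b}}d_{2b}(n)^2\ll_bH^{2b}(\log H)^{4b^2}.
$$
By \eqref{st} and the Cauchy--Schwarz inequality, $\EE|W|^2|Z|^{2b}\ll_bH^b(\log H)^{2b^2+1}$. Hence $\mathcal G\ll_bc(1)^{1-1/b}(\log H)^{3b}$. Since $c(1)\le L^{-1-\varepsilon}$ and $\log H=2\log^2L$, we obtain (b) by taking $b$ large in terms of $\varepsilon$.

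(c) Fix $v,v'$ and let $d=\gcd(v,v')$. The number $n=v'm-vm'$ is a multiple of $d$. Each multiple arises from exactly $d$ classes of $(m,m')$ modulo $\ZZ(v,v')$. Therefore $v,v'$ contribute at most $w(v)w(v')\,d\sum_{j\ne0}\Phi(jd)$ to $\int_0^1Q_2$, where
$$
\Phi(n):=\int_\RR f(Nvt)\,f\big(N(v't+n/v)\big)\,dt .
$$
Up to scaling, $\Phi$ is the convolution of two non-negative even functions which are non-increasing on $[0,\infty)$, so it has the same properties. Hence
$$
d\sum_{j\ne0}\Phi(jd)\le\int_\RR\Phi=N^{-2}\Big(\int f\Big)^2 .
$$
Summing over $v$ and $v'$ proves (c).
\end{proof}

We now pass to short intervals. Fix a smooth $\psi\ge0$ supported in $[-2,2]$, with $\int\psi=1$ and $\psi\ge1/4$ on $[-1,1]$, and write
$$
\langle T\rangle_\beta:=\int\psi(t)\,T(\beta+\Delta t)\,dt .
$$
To $(v,m)\in\ZZ^2$ we attach the point
$$
z=(x,y):=\Big(\frac vN,\ \frac{N(v\beta-m)}{P^2}\Big),
$$
so that $N(v\alpha-m)=P^2(y+tx)$ for $\alpha=\beta+\Delta t$. These points form a lattice $\Lambda$ of covolume $P^{-2}$. Its dual lattice $\Lambda^*$ consists of the points
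$$
u=\Big(N(l-k\beta),\ \frac{kP^2}N\Big),\qquad (k,l)\in\ZZ^2,
$$
and $u\cdot z=lv-km$. It arises from $P^2\Lambda$ by a rotation through a right angle. Thus (R1) implies
\begin{equation}\label{minima}
|z|\ge\frac1{KP}\quad(0\ne z\in\Lambda),\qquad\qquad |u|\ge\frac PK\quad(0\ne u\in\Lambda^*).
\end{equation}
For real $\theta$ put $\xi_\theta:=(N\theta,0)$, so that $\theta v=\xi_\theta\cdot z$. By the definition of $\cR(\beta)$,
\begin{equation}\label{nonres}
\theta\notin\cR(\beta)\quad\Longrightarrow\quad|\xi_\theta-u|>U^3\ \text{ for all $u\in\Lambda^*$ with $k\ne0$.}
\end{equation}

\begin{lemma}\label{linear}
If $\beta$ is $N$-regular, then $\langle F-F_1\rangle_\beta\ll1/K$, and
$$
\langle T\rangle_\beta=\int_0^1T+O(1/K)\qquad\text{for }T\in\{F_1,F^*,Q_1\}.
$$
\end{lemma}

\begin{proof}
A point $z\in\Lambda$ with $x>0$ contributes $O(M/(P^2x))$ to $\langle F\rangle_\beta$, and it contributes only if $|y|\le2x+2M/P^2$. In view of \eqref{minima}, this forces $x\ge1/(4KP)$, and hence $|y|\le4x$. Again by \eqref{minima}, the lattice $d\Lambda$ has $O((RKP/d)^2)$ non-zero points of norm at most $R$, for every $R>0$. Summing over dyadic ranges of $x$, we see that the points of $d\Lambda$ with $0<x\le R$ contribute
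$$
O(MK^2R/d^2)
$$
to $\langle F\rangle_\beta$. The case $d=1$, $R=2K^{-4}$ gives the first assertion. The case $R=K$ gives $\langle F_d\rangle_\beta\ll MK^3/d^2$. We also have $\int_0^1F_d\ll MK/d^2$.

By M\"obius inversion, $F^*=\sum_d\gamma_dF_d$ with $|\gamma_d|\le H\le K$. So the terms with $d>K^6$ contribute $O(1/K)$ both to $\langle F^*\rangle_\beta$ and to $\int_0^1F^*$.

To treat the other terms, and $Q_1$, consider
$$
T_\theta(\alpha):=\sum_{v,m}e(\theta v)\,g(v/N)\,\varphi\big(N(v\alpha-m)\big).
$$
Here $g$ is tame and supported in $[K^{-10},2K]$, and $\varphi$ is smooth and compactly supported with $\int|\varphi|\le K$. Poisson summation, first in $m$ and then in $v$, yields
$$
\langle T_\theta\rangle_\beta-\int_0^1T_\theta=\sum_{k\ne0}\sum_{l}\hat\varphi(k/N)\int g(x)\,\hat\psi(\eta_2x)\,e(\eta_1x)\,dx,
$$
where $(\eta_1,\eta_2)=\xi_\theta-u$. Since $x\ge K^{-10}$ on the support of $g$, four integrations by parts show that the integral is $O(K^C(1+|\xi_\theta-u|)^{-4})$. Distinct points of $\Lambda^*$ are at distance at least $1$. Hence the right-hand side is $O(K^C)$ for every $\theta$, and by \eqref{nonres} it is $O(K^CU^{-6})$ for $\theta\notin\cR(\beta)$.

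By \eqref{w}, for $d\le K^6$ we have $F_d=\int T_{d\theta}\,d\sigma(\theta)$, with $g(x)=\rho(dx)$ and $\varphi(\tau)=f(d\tau)$. Similarly, the term of $Q_1$ belonging to $h,h'$ equals $\iint T_{h\theta+h'\theta'}\,d\sigma(\theta)\,d\sigma(\theta')$, with $g(x)=\rho(hx)\rho(h'x)$ and $\varphi(\tau)=f(h\tau)f(h'\tau)$. As $d,h,h'\le U$, the total error is
$$
\ll K^C\big(U^{-6}+\nu(\cR(\beta))\big)\ll K^C/U
$$
by (R2). This is $O(1/K)$ if $C_1$ is large enough.
\end{proof}

\begin{lemma}\label{bilinear}
If $\beta$ is $N$-regular, then $\langle Q_2\rangle_\beta\le\mu^2+O(1/K)$.
\end{lemma}

\begin{proof}
We shall show that any two $N$-regular numbers $\beta,\beta'$ satisfy
\begin{equation}\label{compare}
\langle Q_2\rangle_\beta=\langle Q_2\rangle_{\beta'}+O(1/K).
\end{equation}
This suffices. Indeed, (R1) fails on a subset of $[0,1]$ of measure at most $2K^{-2}$. Since $\int_0^1\nu(\cR(\beta'))\,d\beta'\le16U^8/P^2$, property (R2) fails on a set of measure at most $K^{-2}$. Moreover $Q_2\ge0$ and $\int_0^1\langle Q_2\rangle_{\beta'}\,d\beta'\le\mu^2$ by Lemma~\ref{global}(c). So the lemma follows by integrating \eqref{compare} over the regular $\beta'\in[0,1]$.

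For $z,z'\in\Lambda$ write $z\wedge z':=xy'-x'y$, so that
$$
n:=v'm-vm'=P^2\,z\wedge z'.
$$
As $n=v(v'\alpha-m')-v'(v\alpha-m)$, only values $0<|n|\le4KM\le K^2$ occur in $Q_2$. Let $\chi$ be a fixed smooth function of compact support which equals $1$ on $[-5,5]$, and put
$$
G_n(z,z'):=\frac{\rho(x)\rho(x')\chi(y'/K)}{x}\int\psi\Big(\frac{\tau P^{-2}-y}x\Big)f(\tau)\,f\Big(\frac{n+\tau x'}x\Big)\,d\tau .
$$
This is a tame function on $\RR^4$, and it does not depend on $\beta$. The substitution $\tau=P^2(y+tx)$ gives
$$
\langle\phi_{v,m}\phi_{v',m'}\rangle_\beta=P^{-2}w(v)w(v')\,G_n(z,z');
$$
the factor $\chi$ equals $1$ whenever the left-hand side is non-zero. By \eqref{w},
\begin{equation}\label{Q2}
\langle Q_2\rangle_\beta=\sum_{0<|n|\le K^2}\iint\Sigma_n(\theta,\theta')\,d\sigma(\theta)\,d\sigma(\theta'),
\end{equation}
where
$$
\Sigma_n(\theta,\theta'):=\frac1{P^2}\sum_{\substack{z,z'\in\Lambda\\ v'm-vm'=n}}G_n(z,z')\,e(\theta v+\theta'v').
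$$

We detect the equation $v'm-vm'=n$ by the Farey dissection of order $P$, cf.\ \cite[Chapter 20]{IK}. The arc around a reduced fraction $a/q$ with $q\le P$ is
$$
\Big(\frac aq-\frac1{qq'},\ \frac aq+\frac1{qq''}\Big],\qquad P<q',q''\le P+q,\quad q'\equiv\bar a,\quad q''\equiv-\bar a\pmod q,
$$
where $\bar a$ is the inverse of $a$ modulo $q$. Write its points as $a/q+\zeta/P^2$. Then $|\zeta|\le P/q$. For fixed $q$ and $\zeta$, the residues $a$ which occur are those for which $\bar a$ lies in a certain interval $I(q,\zeta)$ modulo $q$.

Weil's bound states that a complete Kloosterman sum modulo $q$ with parameters $b,n$ has modulus at most $d_2(q)\gcd(b,n,q)^{1/2}q^{1/2}$, see \cite[Chapter 11]{IK}. By completion, and since $0<|n|\le K^2$, we obtain for all integers $b$
\begin{equation}\label{weil}
S(q,\zeta,b):=\sum_{\substack{a\bmod q,\ \gcd(a,q)=1\\ \bar a\in I(q,\zeta)}}e\Big(\frac{b\bar a-na}q\Big)\ll Kq^{2/3}.
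\end{equation}

Next we insert the finite Fourier expansion
$$
e\Big(\frac{a(v'm-vm')}q\Big)=\frac1{q^2}\sum_{k,l,k',l'\bmod q}e\Big(\frac{\bar a(kl'-k'l)}q\Big)\,e\Big(-\frac{u\cdot z+u'\cdot z'}q\Big)
$$
and apply Poisson summation on $\Lambda\times\Lambda$, which has covolume $P^{-4}$. The result is
\begin{equation}\label{circle}
\Sigma_n(\theta,\theta')=\sum_{q\le P}\frac1{q^2}\int_{|\zeta|\le P/q}e\Big(-\frac{n\zeta}{P^2}\Big)\sum_{u,u'\in\Lambda^*}S(q,\zeta,kl'-k'l)\,J(\zeta,\eta)\,d\zeta,
\end{equation}
where $\eta=(\xi_\theta-u/q,\ \xi_{\theta'}-u'/q)\in\RR^4$ and
$$
J(\zeta,\eta):=\int_{\RR^4}G_n(z,z')\,e\big(\zeta\,z\wedge z'+\eta\cdot(z,z')\big)\,dz\,dz' .
$$

For $\zeta\ne0$ the Fourier transform of $e(\zeta\,z\wedge z')$ has constant modulus $\zeta^{-2}$. Therefore
$$
|J(\zeta,\eta)|\le\min\big(\|G_n\|_1,\ \zeta^{-2}\|\hat G_n\|_1\big)\ll K^C(1+|\zeta|)^{-2}.
$$
Now integrate by parts six times in the direction of the largest coordinate of $\eta$, differentiating the product $G_n\,e(\zeta\,z\wedge z')$. This produces integrals of the same shape, multiplied by factors $O(|\eta|^{-6}|\zeta|^j)$ with $0\le j\le6$, and the preceding bound applies to each of them. Hence
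\begin{equation}\label{J}
J(\zeta,\eta)\ll\frac{K^C}{(1+|\zeta|)^2}\Big(1+\frac{|\eta|}{1+|\zeta|}\Big)^{-6}.
\end{equation}

In \eqref{circle} we have $q(1+|\zeta|)\le2P$. By \eqref{minima}, as $(u,u')$ varies, the points $\eta/(1+|\zeta|)\in\RR^4$ are at mutual distance at least $1/(2K)$. So the sum of the last factor in \eqref{J} over all $u,u'$ is $O(K^4)$. If $|\zeta|\le U$, the part of this sum with $|\eta|>U^2$ is $O(K^4U^{-2})$. Together with \eqref{weil} this shows, first, that for all $\theta,\theta'$
\begin{equation}\label{trivial}
\Sigma_n(\theta,\theta')\ll K^C\sum_qq^{-4/3}\int\frac{d\zeta}{(1+|\zeta|)^2}\ll K^C .
\end{equation}
Second, it shows that at the cost of an error $O(K^CU^{-1/3})$ we may restrict \eqref{circle} to
$$
q\le U,\qquad|\zeta|\le U,\qquad|\eta|\le U^2 .
$$

In the remaining terms $|\xi_{q\theta}-u|\le U^3$ and $|\xi_{q\theta'}-u'|\le U^3$. Suppose that none of the numbers $q\theta$, $q\theta'$ with $1\le q\le U$ lies in $\cR(\beta)$. Then \eqref{nonres} forces $k=k'=0$, that is, $u=(Nl,0)$ and $u'=(Nl',0)$. \emph{The restricted sum over these points does not involve $\beta$.}

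Consequently, the values of $\Sigma_n(\theta,\theta')$ for $\beta$ and for $\beta'$ differ by $O(K^CU^{-1/3})$, except on a set of pairs $(\theta,\theta')$ whose $\sigma\otimes\sigma$-measure is at most $\nu(\cR(\beta))+\nu(\cR(\beta'))\le2/U$. On that set we use \eqref{trivial}. By \eqref{Q2},
$$
\langle Q_2\rangle_\beta-\langle Q_2\rangle_{\beta'}\ll K^CU^{-1/3},
$$
which gives \eqref{compare} if $C_1$ is large enough.
\end{proof}

We fix $C_1$ so that Lemmas~\ref{linear} and~\ref{bilinear} hold. Let $\beta$ be $N$-regular. Lemmas~\ref{global} and~\ref{linear} give
$$
\langle F-F^*\rangle_\beta\ll\frac M{L^2},\qquad\langle F^*\rangle_\beta=\mu+O\Big(\frac M{L^2}\Big),\qquad\langle Q_1\rangle_\beta\ll\frac M{L^{1+\varepsilon/2}} .
$$
By \eqref{square} and Lemma~\ref{bilinear},
$$
\big\langle(F^*-\mu)^2\big\rangle_\beta\le\langle Q_1\rangle_\beta+\langle Q_2\rangle_\beta-2\mu\langle F^*\rangle_\beta+\mu^2\ll\frac{M^2}{L^{1+\varepsilon/2}} .
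$$
By the inequalities of Markov and Chebyshev, both $F-F^*$ and $|F^*-\mu|$ are at most $1/(8M)$ on $[\beta-\Delta,\beta+\Delta]$, outside a set of measure $O(M^4L^{-1-\varepsilon/2}\Delta)$. Applying this to $f_+$ and $f_-$ proves Proposition~\ref{local}. \hfill$\square$

\section{Proof of Theorem 1}

We identify $\alpha\in[0,1]$ with its binary expansion, and we regard the two expansions of a dyadic rational as different points. This does not affect Hausdorff dimension. The closed dyadic intervals of length $2^{-t}$, which we call \emph{cells of level $t$}, then become disjoint compact open subsets of $\{0,1\}^\NN$.

For integers $t\ge1$ put $\ell(t):=L(2^t)$. This function is non-decreasing, at least $L_0$, and tends to infinity, while $\ell(t)/t$ is non-increasing and tends to zero.

Let $0\le t_0<t$. An \emph{obstacle} with \emph{start} $t_0$, \emph{end} $t$ and \emph{density} $p$ is a union $B$ of cells of level $t$ such that $\lambda(B\cap I)\le p\lambda(I)$ for every cell $I$ of level $t_0$. Its \emph{weight} is
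$$
p\,\exp\Big(\sum_{t_0<u<t}\frac2{\ell(u)}\Big).
$$
The following lemma is a version of the argument in \cite{PS}.

\begin{lemma}\label{lll}
Consider a family of obstacles such that, for every $t$, those with end $t$ have total weight at most $1/(2\ell(t))$. Then the set of points which avoid all obstacles has Hausdorff dimension one.
\end{lemma}

\begin{proof}
We first show that this set is non-empty, even if the total weights are only bounded by $1/\ell(t)$. Let $\Omega_t$ be the complement of all obstacles with end at most $t$. It is a union of cells of level $t$. We claim that
$$
\lambda(\Omega_t)\ge\big(1-1/\ell(t)\big)\lambda(\Omega_{t-1}).
$$
Suppose that this holds for all smaller indices, and let $B$ have start $t_0$, end $t$ and density $p$. Then
$$
\lambda(B\cap\Omega_{t-1})\le\lambda(B\cap\Omega_{t_0})\le p\,\lambda(\Omega_{t_0})\le p\prod_{t_0<u<t}\Big(1-\frac1{\ell(u)}\Big)^{-1}\lambda(\Omega_{t-1}).
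$$
The factor in front of $\lambda(\Omega_{t-1})$ is at most the weight of $B$, so the claim follows by summing over $B$. By compactness, $\bigcap_t\Omega_t\ne\emptyset$.

Now suppose that the set in the lemma has dimension less than some $\kappa<1$. For every $0<c<1$ it can then be covered by cells $I$ with $\sum\lambda(I)^\kappa\le c$. The covering cells of level $t$ form an obstacle with start $0$, end $t$ and density $c2^{-(1-\kappa)t}$. Since $\ell(t)\to\infty$ and $\ell(t)\le\ell(1)t$, its weight is at most $1/(2\ell(t))$ for all $t$, provided that $c$ is small. After adding these obstacles no point is left. This contradicts the first part of the proof.
\end{proof}

Let $j_0$ be large. For $j\ge j_0$ put
$$
M_j:=\lfloor\ell(j)^{\varepsilon/100}\rfloor,\qquad\cN_j:=\big\{\lfloor2^j(1+i/M_j)\rfloor:\ 0\le i<M_j\big\},
$$
and let $\cN=\bigcup_{j\ge j_0}\cN_j$. For $N\in\cN_j$ we have $\ell(j)\le L(N)\le2\ell(j)$. Whenever $N$ is given, $K,U,P,\Delta,\nu$ and $\cR$ refer to that $N$.

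We construct three families of obstacles. In each of them, the obstacles with end $t$ will have total weight at most $1/(6\ell(t))$. In the first two families all implied constants are absolute.\\

\noindent\textit{First family: rational approximations.}
For $i\ge1$ let $b=\lfloor\ell(i)\rfloor$, $t_0=2i+2$ and $t=t_0+b$. Take the union of all cells of level $t$ which contain a point within $2^{-t}$ of a fraction with denominator less than $2^{i+1}$. Distinct such fractions are more than $2^{-t_0}$ apart. So this is an obstacle with start $t_0$ whose density and weight are $O(2^{-b})$.

Different $i$ give different ends, and $\ell(t)\le t\ell(i)/i\le(b+4)(b+1)$. Hence the weight is at most $1/(6\ell(t))$ if $L_0$ is large.

If $\alpha$ avoids this family, then $\|k\alpha\|\ge2^{-4-L(N)}/k$ for $1\le k\le N$. In particular, for every $N\in\cN$,
\begin{equation}\label{dioph}
\|k\alpha\|\ge\frac1{Kk}\qquad(1\le k\le N).
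\end{equation}
This implies that $\alpha$ satisfies (R1).\\

\noindent\textit{Second family: property} (R2).
Let $N\in\cN$ and $\omega=U^3/N$. For every $i\ge0$ with $2^i\le U^3N/P^2$ put
$$
r=\Big\lfloor\log_2\frac1{2^i\omega}\Big\rfloor,\qquad t_0=2i+\lceil\log_2K\rceil,\qquad t=2i+r .
$$
Then $2^r\ge P^2/(2U^6)\ge U^{33}$, so that $t>t_0$, and $2^{-t}\le2^{1-i}\omega$. For $\delta>0$ write
$$
\cR_i(\alpha,\delta):=\{\theta:\ \|\theta+k\alpha\|\le\delta\ \text{ for some }2^i\le|k|<2^{i+1}\}.
$$
Let $B$ be the union of all cells of level $t$ which contain a point $\alpha$ satisfying both \eqref{dioph} and $\nu(\cR_i(\alpha,\omega))>2^{-r/4}$. On such a cell $k\alpha$ varies by at most $4\omega$. Hence $\nu(\cR_i(\alpha',5\omega))>2^{-r/4}$ for every $\alpha'\in B$.

Let $I$ be a cell of level $t_0$ which meets $B$. It contains a point $\alpha_1$ satisfying \eqref{dioph}. Fix $\theta$. If $\|\theta+k\alpha'\|\le5\omega$ for some $\alpha'\in I$ and $2^i\le|k|<2^{i+1}$, then $\|\theta+k\alpha_1\|\ll1/(K2^i)$. By \eqref{dioph}, the points $k\alpha_1$ with $|k|<2^{i+1}$ are at least $1/(K2^{i+2})$ apart modulo one. So only $O(1)$ values of $k$ are possible, and each accounts for a set of $\alpha'\in I$ of measure $O(2^{-i}\omega)$. Thus
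$$
\lambda\{\alpha'\in I:\ \theta\in\cR_i(\alpha',5\omega)\}\ll K2^{-r}\lambda(I).
$$
Integrating with respect to $\nu$ and applying Markov's inequality, we see that $B$ is an obstacle with start $t_0$ and density $O(U^2K2^{-3r/4})=O(2^{-r/2})$. Its weight is $O(2^{-r/2}e^{2r/L_0})=O(2^{-r/4})$.

We count the obstacles with given $t$ and $r$. These numbers determine $i$, and
$$
\log_2N=i+r+3\log_2U+O(1),\qquad 0\le3\log_2U\le r .
$$
So $N$ lies in one of $O(r)$ sets $\cN_j$, each of which has $M_j\le r$ elements. Moreover $2^t\le2^i/\omega\le N^2$, whence $\ell(t)\le2L(N)\le r$. The total weight of the obstacles with end $t$ is therefore
$$
\ll\sum_{r\ge\ell(t)}r^22^{-r/4},
$$
and this is at most $1/(6\ell(t))$ if $L_0$ is large. We now fix $L_0$.

Suppose that $\alpha$ avoids the first two families. For fixed $N$, different $i$ give different $r$, so
$$
\nu(\cR(\alpha))\le\sum_i\nu(\cR_i(\alpha,\omega))\le\sum_{2^r\ge U^{33}}2^{-r/4}\le\frac1U .
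$$
Hence $\alpha$ is $N$-regular for every $N\in\cN$.\\

\noindent\textit{Third family: the pair correlations.}
Let $N\in\cN_j$ and $M=M_j$. Call $\alpha$ \emph{$N$-good} if
$$
|R_N(s,\alpha)-2s|\le\frac1M\qquad\text{for all }s\in\Big\{\frac1M,\frac2M,\dots,\frac{M^2}M\Big\}.
$$
Put $t_0=\lceil\log_2(1/\Delta)\rceil$ and $t=2j+\lceil7\ell(j)\rceil$. For large $j_0$ we have
$$
j\le t_0<t\le3j,\qquad t-t_0\ll\ell(j),\qquad 2^{-t}\le(KN)^{-2}.
$$
Inside every cell of level $t_0$ which contains an $N$-regular point, take all cells of level $t$ which contain no $N$-good point. By Proposition~\ref{local}, their union is an obstacle with start $t_0$ and density $O_\varepsilon(M^6\ell(j)^{-1-\varepsilon/2})$. Its weight obeys the same bound, because $\sum_{t_0<u<t}1/\ell(u)\ll1$.

The end $t$ determines $j$. So the obstacles with end $t$ have total weight
$$
\ll_\varepsilon M_j^7\,\ell(j)^{-1-\varepsilon/2}\le\ell(j)^{-1-\varepsilon/4}.
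$$
Since $\ell(t)\le3\ell(j)$, this is at most $1/(6\ell(t))$ if $j_0$ is large.\\

By Lemma~\ref{lll}, the points which avoid all three families form a set of Hausdorff dimension one. Let $\alpha$ be such a point, and let $N\in\cN_j$. As $\alpha$ is $N$-regular and avoids the third family, there is an $N$-good $\alpha'$ with $|\alpha-\alpha'|\le(KN)^{-2}$. All differences of elements of $A_N$ are at most $KN$ in absolute value, so
$$
R_N(s-1/K,\alpha')\le R_N(s,\alpha)\le R_N(s+1/K,\alpha').
$$
Since $R_N$ is monotone in $s$, and $K$ and $M_j$ tend to infinity, we obtain $R_N(s,\alpha)\to2s$ along $N\in\cN$ for every $s>0$.

Finally, if $N_1\le N\le N_2$ with consecutive $N_1,N_2\in\cN$, then
$$
\frac{N_1}NR_{N_1}\Big(\frac{sN_1}N,\alpha\Big)\le R_N(s,\alpha)\le\frac{N_2}NR_{N_2}\Big(\frac{sN_2}N,\alpha\Big),
$$
and $N_2/N_1\to1$. Hence $\alpha\in\cP$, and Theorem~\ref{main} is proved. \hfill$\square$

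\section{Proof of Corollaries 2 and 3}

For Corollary~\ref{c2} it remains to show that $\cP$ is a null set. The argument is well known, cf.\ \cite{BCGW,W}. The function $q\mapsto1/(10a_q)$ is decreasing and has a divergent sum. By Khintchine's theorem, almost every $\alpha$ satisfies $\|q\alpha\|\le1/(10a_q)$ for infinitely many $q$. For such $q$, all numbers $(a_i-a_j)\alpha$ with $i,j\le q$ lie within $1/(10q)$ of a multiple of $1/q$. Thus $R_q(1/2,\alpha)=R_q(1/4,\alpha)$ infinitely often, and $\alpha\notin\cP$. \hfill$\square$\\

For Corollary~\ref{c3} choose an admissible $L$ with $L(N)^3\le g(N)$ for large $N$. Partition $\NN$ into consecutive intervals, the $n$-th of length $\lceil L(n+1)^2\rceil$. Choose $a_n$ uniformly from the $n$-th interval, independently for different $n$. Then $a_N\ll NL(N)^2$, so for large $N$
$$
E(A_N)\ge\frac{N^4}{2a_N}\ge\frac{N^3}{g(N)} .
$$

For the upper bound, note that the equation $a_i+a_j=a_k+a_n$ has $O(N^{5/2})$ solutions with indices at most $N$ such that $n\le\sqrt N$ or $n\in\{i,j,k\}$. For the other solutions, the values $a_i,a_j,a_k$ determine the only possible index $n$, and $a_n$ takes the required value with probability at most $L(\sqrt N)^{-2}\le4L(N)^{-2}$. So the expected value of $E(A_N)$ is $O(N^3/L(N)^2)$.

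Changing one term of the sequence changes $E(A_N)$ by $O(N^2)$. By the bounded differences inequality, $E(A_N)$ exceeds its mean by more than $N^{11/4}$ with probability at most $\exp(-c\sqrt N)$, for some $c>0$. Hence almost surely $E(A_N)=O(N^3/L(N)^2)$, and Theorem~\ref{main} applies. \hfill$\square$

\end{document}
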